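\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage{hyperref}
\usepackage[margin=28truemm]{geometry}

\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}

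\title[Polynomial patterns in Piatetski-Shapiro sequences]{Asymptotic Formulas and Sharp Error Terms for Polynomial Patterns in Piatetski-Shapiro Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $d<\alpha<d+1$ and $k\ge d+2$. For fixed $r$, Saito and Yoshida found the density of those $n$ for which $(\lfloor(n+rj)^\alpha\rfloor)_{j=0}^{k-1}$ is represented by a polynomial of degree at most $d$. We prove a formula with a power-saving error term which is uniform in all $r$, and deduce the asymptotic formula that they conjectured for variable $r$. When $d=1$, we extend their density theorem to the optimal range $kr=o(N^{1-\alpha/2})$. We also show that its error term has exact order $N^{\max\{2-\alpha,2\alpha-3\}}$ for all $\alpha\in(1,41/27)\cup(17/9,2)$ and almost all other $\alpha\in(1,2)$. Finally, we answer their questions on dense sets and on primes, and prove their conjecture on gaps.
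\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\textit{Notations.}---%
We write $\{x\}=x-\lfloor x\rfloor$, $\psi(x)=\{x\}-1/2$ and $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\ZZ$. Also, $\Delta_rf(x)=f(x+r)-f(x)$ and $(x)_l=x(x-1)\cdots(x-l+1)$. Lebesgue measure is denoted by $\vol$, and $\epsilon>0$ is arbitrarily small. A $k$-AP is an arithmetic progression with $k$ terms.

\textit{Motivation and introduction.}---%
Let $d\ge1$ and $k\ge d+2$ be integers, and let $\cP_{k,d}$ be the set of integer sequences $(p(j))_{j=0}^{k-1}$, where $p$ is a polynomial of degree at most $d$. Given a real function $f$, put $\chi(n,r)=1$ if $(\lfloor f(n+rj)\rfloor)_{j=0}^{k-1}\in\cP_{k,d}$, and $\chi(n,r)=0$ otherwise. We study
\[
Q_r(N)=\sum_{n=1}^N\chi(n,r)\qquad\text{and}\qquad
T(N)=\sum_{\substack{n,r\ge1\\ n+(k-1)r\le N}}\chi(n,r).
\]
In this section $f(x)=x^\alpha$ with $\alpha\in(d,d+1)$, so that $(\lfloor f(n)\rfloor)_{n\ge1}$ is a Piatetski-Shapiro sequence. Set
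\[
\gamma=d+1-\alpha,\qquad \rho=\frac{\gamma}{d+1},\qquad \eta=\frac{1+\gamma}{2^{d+2}-1},
\]
and define
\begin{gather*}
V(t)=\vol\biggl\{(y_i)_{i=0}^d\in\RR^{d+1}:0\le\sum_{i=0}^d\binom jiy_i+\binom j{d+1}t<1\quad(0\le j<k)\biggr\},\\
\kappa_{k,d}=\int_0^\infty V(s^{d+1})\,ds,\qquad E_r(N)=Q_r(N)-V(0)N.
\end{gather*}
The function $V$ is even, Lipschitz and compactly supported (see Section~\ref{uni}), and $V(0)>0$. If $d=1$, then $V(0)=1/(k-1)$.

The main theorem of Saito and Yoshida \cite[Theorem~1.1]{SY} says that $E_r(N)=o(N)$ for fixed $k$ and $r$. They also proved $T(N)\asymp N^{1+\rho}$ \cite[Theorem~1.3]{SY}, and conjectured that $T(N)/N^{1+\rho}$ converges \cite[Section~6]{SY}. Our first result allows $r$ to be arbitrary and saves a power of $N$ for every $d$.

\begin{theorem}\label{uniform}
Let $\alpha\in(d,d+1)$ and $f(x)=x^\alpha$. For all $r,N\in\NN$,
\begin{equation}\label{eq:uniform}
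Q_r(N)=\int_0^NV\bigl(r^{d+1}f^{(d+1)}(x)\bigr)\,dx+O_{\alpha,k,\epsilon}\bigl(N^{1-\eta+\epsilon}+r^{-d}N^{\gamma+\epsilon}\bigr).
\end{equation}
For almost every $\alpha$, one can replace $\eta$ by $1/2$ if the implicit constant is allowed to depend on $r$.
\end{theorem}

Summing over $r$ proves the conjecture.

\begin{corollary}\label{total}
For every $\alpha\in(d,d+1)$, as $N\to\infty$,
\[
T(N)=\frac{\kappa_{k,d}}{(1+\rho)\,(\alpha)_{d+1}^{1/(d+1)}}\,N^{1+\rho}-\Bigl(\frac{V(0)}2+o(1)\Bigr)N+O(N^{1+\rho-\eta+\epsilon}).
\]
\end{corollary}
\begin{proof}[Proof of Corollary~$\ref{total}$ assuming Theorem~$\ref{uniform}$]
By \eqref{eq:rbound} below, both $Q_r(N)$ and the integral in \eqref{eq:uniform} vanish unless $r\ll N^\rho$. Hence $T(N)=\sum_rQ_r(N)+O(N^{2\rho})$, where $2\rho<1$, and the error terms in \eqref{eq:uniform} add up to $O(N^{1+\rho-\eta+\epsilon})+o(N)$. Put $v(s)=V(s^{d+1})$. Euler's summation formula gives
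\begin{equation}\label{eq:euler}
\sum_{r\ge1}v(r/R)=\kappa_{k,d}R-\frac{V(0)}2+\int_0^\infty\psi(Rs)v'(s)\,ds\qquad(R>0).
\end{equation}
The last integral is bounded, and it tends to zero as $R\to\infty$ by the Riemann--Lebesgue lemma. Take $R=f^{(d+1)}(x)^{-1/(d+1)}$ and integrate over $0<x<N$.
\end{proof}

For example, $\kappa_{3,1}=(8\sqrt2-4)/15$. When $d=1$ and $\alpha>8/5$, the term of order $N$ exceeds the error term.

For $d=1$, a different argument lets $k$ vary as well.

\begin{theorem}\label{range}
Let $d=1$. For all $\alpha\in(1,2)$, $k\ge3$ and $r,N\in\NN$,
\[
Q_r(N)=\frac N{k-1}+O\Bigl(\frac{N^{2-\alpha}}{(\alpha-1)kr}+kr^2N^{\alpha-1}\Bigr)
\]
with an absolute implicit constant. Thus, for fixed $\alpha$, we have $Q_r(N)\sim N/(k-1)$ whenever $kr=o(N^{1-\alpha/2})$. On the other hand, there is $C_\alpha>0$ such that $Q_r(N)=0$ whenever $kr\ge C_\alpha N^{1-\alpha/2}$.
\end{theorem}

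For $d=1$ and fixed $k$ and $r$, the bound for $E_r(N)$ in \cite[Theorem~2.4]{SY} has exponent $(3-\alpha)/2$, $(\alpha+11)/14$ or $(\alpha+4)/6$, according to the range of $\alpha$. This exponent is never below $7/8$. The true order of magnitude is as follows.

\begin{theorem}\label{sharp}
Let $d=1$, and fix $k\ge3$ and $r\ge1$. Then
\begin{equation}\label{eq:sharp}
0<\limsup_{N\to\infty}\frac{|E_r(N)|}{N^{\max\{2-\alpha,\,2\alpha-3\}}}<\infty
\end{equation}
for every $\alpha\in(1,41/27)\cup(17/9,2)$ and for almost every $\alpha\in[41/27,17/9]$. For every $\alpha$ in the last interval, $E_r(N)\ll N^{(12\alpha-11)/15+\epsilon}$.
\end{theorem}

The two exponents in \eqref{eq:sharp} come from an oscillating term and a negative bias, both of which we compute (Theorem~\ref{secondary}). Section~\ref{results} also contains answers to \cite[Questions~6.1 and 6.2]{SY}. Restricting the progressions counted by $T(N)$ to a set of positive density preserves the order $N^{1+\rho}$, and restricting them to the primes gives the order $N^{1+\rho}/(\log N)^k$. Optimality for $d\ge2$ is treated in Appendix~\ref{optimality}.

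\textit{Related work on Piatetski-Shapiro sequences.}---%
The existence of the patterns counted here goes back to Frantzikinakis and Wierdl \cite{FW}. For $d=1$, their existence with indices in a dense set was shown in \cite{SY0}. Yoshida \cite{Yoshida} obtained an asymptotic formula for a different count, in which the common difference of the values $\lfloor(n+rj)^\alpha\rfloor$ is prescribed, for $1<\alpha<(\sqrt{21}+4)/5$. Shao and Sun \cite{SS} counted progressions of primes of the form $\lfloor n^\alpha\rfloor$ for $\alpha$ close to $1$. In our setting it is the indices that are prime.

\section{Main results and Hardy fields}\label{results}

The leading term in Corollary~\ref{total} needs only a hypothesis on one derivative. Let $f\colon[1,\infty)\to\RR$ be of class $C^{d+1}$ on some interval $[x_0,\infty)$ on which $f^{(d+1)}$ does not vanish, and put $R(x)=|f^{(d+1)}(x)|^{-1/(d+1)}$. Consider the following conditions:
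\begin{itemize}
\item[(R1)] $R$ is non-decreasing;
\item[(R2)] $R(x)\to\infty$ and $R(x)/x\to0$ as $x\to\infty$;
\item[(R3)] $R(2x)\ll R(x)$.
\end{itemize}

\begin{theorem}\label{general}
If \textup{(R1)--(R3)} hold, then $T(N)\sim\kappa_{k,d}\int_{x_0}^NR(x)\,dx$ as $N\to\infty$.
\end{theorem}

In \cite[Proposition~3.4]{SY}, the order of magnitude was obtained under an additional hypothesis of uniform distribution.

If $f$ belongs to a Hardy field, that is, a field of germs at infinity closed under differentiation, then (R2) implies (R1) and (R3) for large $x_0$. Indeed, $u=|f^{(d+1)}|$ is eventually monotone, and $xu'/u$ has a limit in the extended reals. By L'Hospital's rule and (R2), this limit equals $\lim\log u/\log x\in[-d-1,0]$. Theorem~\ref{general} therefore covers all functions in \cite[Theorem~2.3]{SY}. It also covers $x^d\log x$, $x^d\log\log x$, and $x^\alpha$ for every non-integral $\alpha\in(0,d+1)$.

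For $A\subset\{1,\dots,N\}$, let $T_A(N)$ be the number of pairs $(n,r)$ counted by $T(N)$ such that $n+rj\in A$ for $0\le j<k$.

\begin{theorem}\label{dense}
Assume \textup{(R1)--(R3)}. Let $\delta>0$, let $N$ be sufficiently large, and let $A\subset\{1,\dots,N\}$.
\begin{itemize}
\item[(i)] If $\#A\ge\delta N$, then $T_A(N)\asymp_{f,k,\delta}NR(N)$.
\item[(ii)] Suppose that $R(x)\gg x^c$ for some $c>0$. If $A$ consists of primes and $\#A\ge\delta N/\log N$, then $T_A(N)\asymp_{f,k,\delta}NR(N)/(\log N)^k$.
\end{itemize}
\end{theorem}

For the rest of this section, let $d=1$ and $K=k-1$. Define
\[
\tau(u)=\max\{0,1-K\|u\|\},\qquad \Phi(u)=\int_0^u\Bigl(\tau(s)-\frac1K\Bigr)ds.
\]
The function $\Phi$ is odd and $1$-periodic, and $|\Phi|\le1/K$.

\begin{theorem}\label{local}
Let $f\colon[0,\infty)\to\RR$ be convex and of class $C^1$. For all integers $k\ge3$, $r\ge1$ and $0\le M<N$,
\[
\sum_{M<n\le N}\chi(n,r)=\int_M^N\tau(rf'(x))\,dx+O\bigl(kr(1+rf'(N)-rf'(M))\bigr)
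\]
with an absolute implicit constant.
\end{theorem}

For $f(x)=x^\alpha$ this is uniform in $\alpha$, so it gives a formula of the kind sought in \cite[Question~6.3]{SY}. It also determines the longest gaps. Let $L_{\alpha,k,r}(x)$ be the least $y\ge0$ such that $\chi(n,r)=1$ for some integer $n\in[x,x+y]$, where $f(x)=x^\alpha$.

\begin{corollary}\label{gaps}
Let $\alpha\in(1,2)$ and $r\in\NN$. Then $L_{\alpha,3,r}(x)\ll_{\alpha,r}x^{1-\alpha/2}$, and
\[
\limsup_{x\to\infty}\frac{L_{\alpha,k,r}(x)}{x^{2-\alpha}}=\frac{k-3}{\alpha(\alpha-1)r(k-1)}\qquad(k\ge4).
\]
\end{corollary}

The bound for $k=3$ was conjectured in \cite[Section~2]{SY}, and its order is best possible by \cite[Proposition~A.2]{SY}. Our last result identifies the secondary terms.

\begin{theorem}\label{secondary}
Let $f(x)=x^\alpha$, and fix $k\ge3$ and $r\ge1$. Then
\[
E_r(N)=\frac{\Phi(r\alpha N^{\alpha-1})}{r\alpha(\alpha-1)}N^{2-\alpha}+
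\begin{cases}
O(N^{3-2\alpha}+N^{\alpha-1})&1<\alpha\le3/2,\\
-(B+o(1))N^{2\alpha-3}+O(N^{\theta+\epsilon})&3/2<\alpha<2,
\end{cases}
\]
where
\[
B=\binom k3\frac{r^4\alpha^2(\alpha-1)^2}{4(2\alpha-3)},\qquad\theta=\frac{12\alpha-11}{15}.
\]
For almost every $\alpha\in(3/2,2)$, one can take $\theta=(\alpha-1)/2$.
\end{theorem}

\section{Uniform distribution modulo $1$ and exponential sums}\label{uni}

As in \cite{SY}, we express the condition $\chi(n,r)=1$ by means of a convex set. The difference is that we retain the interpolation error. For $\by=(y_i)_{i=0}^d$, put $p_\by(j)=\sum_{i=0}^d\binom jiy_i$. For $\bw=(w_j)_{j=0}^{k-1}$ with $w_0=\dots=w_d=0$, put
\[
\cC(\bw)=\{\by\in\RR^{d+1}:0\le p_\by(j)+w_j<1\ (0\le j<k)\}.
\]
The map $\by\mapsto(p_\by(j))_{j=0}^d$ has a unitriangular integer matrix. Hence all the sets $\cC(\bw)$ lie in one parallelepiped, which is a fundamental domain for $\ZZ^{d+1}$. Moving one of the defining bounds by $\delta$ changes the volume by $O(\delta)$, so $\vol\cC(\bw)$ is Lipschitz in $\bw$.

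We have $V(t)=\vol\cC(t\bv)$, where $v_j=\binom j{d+1}$. The substitution $p\mapsto1-p$ shows that $V$ is even. A $(d+1)$-st difference of numbers in $[0,1)$ has absolute value less than $2^d$, so $V(t)=0$ for $|t|\ge2^d$.

\begin{lemma}\label{reduction}
Let $\by=\by(n,r)=(\Delta_r^if(n))_{i=0}^d$, and define $\bw=\bw(n,r)$ by $w_j=f(n+rj)-p_\by(j)$. Then
\begin{equation}\label{eq:red}
\chi(n,r)=\sum_{\bs\in\ZZ^{d+1}}\mathbf1_{\cC(\bw)}(\by-\bs),
\end{equation}
and $\chi(n,r)=1$ implies $|\Delta_r^{d+1}f(n)|<2^d$. If $f$ is of class $C^{d+1}$, then
\begin{equation}\label{eq:w}
w_j=\sum_{i=d+1}^{k-1}\binom ji\Delta_r^if(n)=v_jr^{d+1}f^{(d+1)}(x_j)\quad\text{for some }x_j\in[n,n+rj].
\end{equation}
\end{lemma}
\begin{proof}
The elements of $\cP_{k,d}$ are the sequences $(p_\bs(j))_j$ with $\bs\in\ZZ^{d+1}$, and $\lfloor f(n+rj)\rfloor=p_\bs(j)$ holds for all $j$ if and only if $\by-\bs\in\cC(\bw)$. In that case $\Delta_r^{d+1}f(n)$ equals the corresponding difference of fractional parts. The two expressions in \eqref{eq:w} are Newton's formula and the remainder formula for polynomial interpolation.
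\end{proof}

For $f(x)=x^\alpha$ with $\alpha\in(d,d+1)$, the inequality $|\Delta_r^{d+1}f(n)|<2^d$ gives $r^{d+1}\ll(n+r)^\gamma$. If $r\ge n$, this forces $r\ll1$. Thus, in all cases,
\begin{equation}\label{eq:rbound}
\chi(n,r)=1\implies r\ll n^\rho,\qquad V\bigl(r^{d+1}f^{(d+1)}(x)\bigr)\ne0\implies r\ll x^\rho.
\end{equation}

We use two classical estimates \cite[Theorems~2.1 and 2.9]{GK}.

\begin{lemma}[Kusmin--Landau, van der Corput]\label{vdC}
Let $\phi$ be a real function on an interval $\cI$.
\begin{itemize}
\item[(i)] If $\phi'$ is continuous and monotone and $\|\phi'\|\ge\lambda>0$, then $\sum_{n\in\cI}e(\phi(n))\ll1/\lambda$.
\item[(ii)] Let $q\ge3$ and $\cI\subset(X,2X]$. If $\phi$ is of class $C^q$ and $|\phi^{(\nu)}|\asymp FX^{-\nu}$ for $1\le\nu\le q$, then
\[
\sum_{n\in\cI}e(\phi(n))\ll X(FX^{-q})^{1/(2^q-2)}+X/F.
\]
\end{itemize}
\end{lemma}

The statements about almost every $\alpha$ rest on a standard mean-square estimate.

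\begin{lemma}\label{metric}
Let $X\ge2$, let $\cA$ be an interval of length at most $1$, and let $\phi(x,t)$ be smooth and real on $[X,2X]\times\cA$. If $|\partial_t\partial_x\phi|\ge1$ and $\partial_t^2\partial_x\phi\ne0$ throughout, then
\[
\int_\cA\max_{\cI}\Bigl|\sum_{n\in\cI}e(\phi(n,t))\Bigr|^2dt\ll X(\log X)^3,
\]
where $\cI$ runs over the subintervals of $(X,2X]$.
\end{lemma}
\begin{proof}
For $n\ne n'$, the $t$-derivative of $\phi(n,t)-\phi(n',t)$ is monotone and has absolute value at least $|n-n'|$. Hence $\int_\cA e(\phi(n,t)-\phi(n',t))\,dt\ll1/|n-n'|$. The mean square of a sum over $L$ consecutive integers is therefore $O(L\log X)$. Every $\cI\cap\ZZ$ is a disjoint union of $O(\log X)$ dyadic blocks. Apply the Cauchy--Schwarz inequality and sum over all dyadic blocks, whose total length is $O(X\log X)$.
\end{proof}

The next lemma replaces the hypothesis of uniform distribution in \cite{SY}. The differencing in its proof is the one used to bound averages over progressions by uniformity norms \cite{Gowers}.

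\begin{lemma}\label{equi}
Assume \textup{(R1)--(R3)}, and write $R_N=R(N)$. Fix $0<u_1<u_2\le1$ and $0\le s_1<s_2$, and let $\cB$ be the set of integer points of $(u_1N,u_2N]\times(s_1R_N,s_2R_N]$. Then the points $\by(n,r)$, $(n,r)\in\cB$, become uniformly distributed modulo $1$ as $N\to\infty$.
\end{lemma}
\begin{proof}
Let $\bh\in\ZZ^{d+1}$ be non-zero. Then $\bh\cdot\by(n,r)=\sum_{j=0}^dc_jf(n+rj)$ with integers $c_j$, and $c_i\ne0$ for some $i$. By Weyl's criterion, it suffices to show that the mean $S$ of $e(\bh\cdot\by)$ over $\cB$ tends to zero.

Fix a small $\delta>0$. Below, $\mathbb E$ denotes an average, and the variables $l,l',l_j,l'_j$ run over the integers in $[1,\delta R_N]$. Translation by $l\mathbf e_j$, where $\mathbf e_j=(-j,1)$, alters a proportion $O(\delta)$ of $\cB$. By the Cauchy--Schwarz inequality, every function $z$ with $|z|=1$ satisfies
\[
|\mathbb E_\cB z|^2\le\mathbb E_{l,l'}\bigl|\mathbb E_\cB\,z(\cdot+l\mathbf e_j)\overline{z(\cdot+l'\mathbf e_j)}\bigr|+O(\delta).
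\]
Apply this once for each $j\in\{0,\dots,d\}\setminus\{i\}$. Since $n+rj$ is invariant under translation by $\mathbf e_j$, only the $i$-th term of the phase survives, and
\[
|S|^{2^d}\le\mathbb E_{(l_j),(l'_j)}|\mathbb E_\cB\,e(\phi)|+O(\delta),\qquad
\phi(n,r)=c_i\Bigl(\prod_{j\ne i}\Delta_{q_j}\Bigr)f(n+ri+q),
\]
where $q_j=(i-j)(l_j-l'_j)$ and $q=\sum_{j\ne i}(i-j)l'_j$.

Apart from a proportion $O(\delta)$ of the choices, all $|q_j|\ge\delta^2R_N$. The derivative $\partial_n\phi$ is $c_i\prod q_j$ times an average of translates of $f^{(d+1)}$, so it is monotone in $n$. All arguments lie in $[u_1N/2,2N]$, where $|f^{(d+1)}|\asymp R_N^{-d-1}$. Thus $\delta^{2d}/R_N\ll|\partial_n\phi|\ll1/R_N$. Lemma~\ref{vdC}(i) and (R2) give $\mathbb E_\cB\,e(\phi)\ll\delta^{-2d}R_N/N\to0$. Hence $\limsup|S|^{2^d}\ll\delta$, and $\delta$ was arbitrary.
\end{proof}

By \cite[Chapter~2, Theorem~1.6]{KN}, the convergence in Lemma~\ref{equi} is uniform over convex subsets of the parallelepiped above.

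\section{Proofs of Theorems~\ref{uniform}, \ref{general} and \ref{dense}}\label{proofs}

\begin{proof}[Proof of Theorem~$\ref{uniform}$]
Put $t(x)=r^{d+1}f^{(d+1)}(x)$. By dyadic decomposition and \eqref{eq:rbound}, it suffices to compare $\sum_{n\in\cI}\chi(n,r)$ with $\int_\cI V(t(x))\,dx$ for intervals $\cI\subset(X,2X]$, where $X$ is a large power of $2$ and $r\ll X^\rho$. We may assume $\epsilon<1/2-\rho$. The function $t$ is monotone and $O(1)$ on $[X,\infty)$. Hence \eqref{eq:w} and the Lipschitz property give
\begin{equation}\label{eq:main}
\sum_{n\in\cI}\vol\cC(\bw(n,r))=\int_\cI V(t(x))\,dx+O(r).
\end{equation}

\noindent\textbf{Step 1.} We expand $\chi$ in a Fourier series. Let $4\le H\le X^{1/2}$. By convolving the indicator functions of $[\mp1/H,1\pm1/H]$ with a smooth bump function, we obtain functions $0\le G^-\le\mathbf1_{[0,1)}\le G^+\le1$. They differ only within $O(1/H)$ of $0$ and $1$, and for every $A>0$,
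\[
\widehat{G^\pm}(\xi)\ll_A(1+|\xi|)^{-1}(1+|\xi|/H)^{-A}.
\]
By \eqref{eq:red}, $\chi(n,r)$ lies between the two sums $\sum_\bs\prod_{j=0}^{k-1}G^\pm(p_{\by-\bs}(j)+w_j)$. By Fourier inversion and Poisson summation, these sums are equal to
\begin{equation}\label{eq:fourier}
\sum_{\bh\in\ZZ^{d+1}}\int_{\RR^{k-d-1}}c^\pm(\bh,\bxi)\,e\Bigl(\bh\cdot\by+\sum_{j>d}\xi_jw_j\Bigr)d\bxi,\qquad
c^\pm(\bh,\bxi)=\prod_{j=0}^{k-1}\widehat{G^\pm}(\xi_j).
\end{equation}
Here $\bxi=(\xi_j)_{d<j<k}$, and $\xi_0,\dots,\xi_d$ are determined by the equations $\sum_{j=0}^{k-1}\binom ji\xi_j=h_i$ for $0\le i\le d$.

For fixed $\bxi$, the vector $(\xi_0,\dots,\xi_d)$ runs over a translate of $\ZZ^{d+1}$ as $\bh$ varies. Therefore $\sum_\bh\int|c^\pm|\,d\bxi\ll(\log H)^k$, and the part with $|\bh|+|\bxi|>HX^\epsilon$ is $O(1/X)$. The term $\bh=0$ of \eqref{eq:fourier} is $\vol\cC(\bw)+O(1/H)$. Together with \eqref{eq:main}, this gives
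\begin{equation}\label{eq:master}
\sum_{n\in\cI}\chi(n,r)-\int_\cI V(t(x))\,dx\ll\frac XH+\sum_\pm\sum_{\bh\ne0}\int|c^\pm(\bh,\bxi)|\,\Bigl|\sum_{n\in\cI}e(\phi(n))\Bigr|\,d\bxi,
\end{equation}
where $\phi(x)=\bh\cdot\by(x,r)+\sum_{j>d}\xi_jw_j(x,r)$ and the range is restricted to $|\bh|+|\bxi|\le HX^\epsilon$.

\smallskip\noindent\textbf{Step 2.} We estimate the exponential sums. Let $i$ be the least index with $h_i\ne0$, and put $F=|h_i|r^iX^{\alpha-i}$. By \eqref{eq:w}, the function $\phi-h_i\Delta_r^if$ is a linear combination of $\Delta_r^lf$, $i<l<k$, with coefficients $O(HX^\epsilon)$. Since $\alpha\notin\ZZ$, we have $|(\Delta_r^lf)^{(\nu)}|\asymp r^lX^{\alpha-l-\nu}$ on $[X,2X]$. As $HX^\epsilon r/X\to0$, it follows that
\[
|\phi^{(\nu)}|\asymp FX^{-\nu}\quad(1\le\nu\le d+2),\qquad r^dX^{\alpha-d}\le F\le HX^{\alpha+\epsilon}.
\]
Take $H=X^\eta$, so that $FX^{-d-2}\le X^\epsilon H^{-(2^{d+2}-2)}$. Lemma~\ref{vdC}(ii) with $q=d+2$ bounds the inner sum in \eqref{eq:master} by $O(X^{1-\eta+\epsilon}+r^{-d}X^\gamma)$. This proves \eqref{eq:uniform}.

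\smallskip\noindent\textbf{Step 3.} Now fix $r$, take $H=X^{1/2}$, and let $\alpha$ run over a compact subinterval of $(d,d+1)$. The preceding estimates are uniform there, and $c^\pm$ does not depend on $\alpha$. Let $c>0$ be a small constant. If $F<cX$, then Lemma~\ref{vdC}(i) bounds the inner sum by $O(X/F)=O(X^\gamma)$.

For given $\bh$, the values of $\alpha$ with $F\ge cX$ form an interval. The comparison in Step~2 also shows that
\[
|\partial_\alpha^l\partial_x\phi|\asymp(F/X)(\log X)^l\qquad(l=1,2),
\]
so Lemma~\ref{metric} applies on this interval when $X$ is large. By Minkowski's inequality, the right-hand side of \eqref{eq:master} is $O(X^\gamma(\log X)^k)+Z_X(\alpha)$ uniformly in $\cI$, where $\|Z_X\|_{L^2}\ll X^{1/2}(\log X)^{k+2}$. Chebyshev's inequality and the Borel--Cantelli lemma, applied along the powers of $2$, give $Z_X(\alpha)\ll X^{1/2+\epsilon}$ for almost every $\alpha$.
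\end{proof}

\begin{proof}[Proof of Theorem~$\ref{general}$]
By Lemma~\ref{reduction} and the mean value theorem, a pair $(n,r)$ with $n\ge x_0$ that is counted by $T(N)$ satisfies
\begin{equation}\label{eq:2R}
r<2R_N.
\end{equation}
There are $O(N)$ pairs with $n<x_0$. Fix $\delta\in(0,1)$. Then
\[
T(N)=\sum_{\delta N<n\le N}\ \sum_{r\le2R_N}\chi(n,r)+O(\delta NR_N+N+R_N^2).
\]
Fix $J\in\NN$, and cut $(\delta N,N]\times(0,2R_N]$ into $J\times J$ congruent boxes $\cB$. Let $t_\cB$ be one value, and $\epsilon_\cB$ the oscillation, of $r^{d+1}f^{(d+1)}(x)$ for $(n,r)\in\cB$ and $n\le x\le n+kr$. The function $R_N^{d+1}f^{(d+1)}$ is monotone and $O_\delta(1)$ on $[\delta N,2N]$, and $R_N=o(N)$. Hence the mean of $\epsilon_\cB$ over the boxes is $O_\delta(1/J)$ for large $N$.

By \eqref{eq:w}, the sets $\cC(\bw(n,r))$ with $(n,r)\in\cB$ lie between two convex sets of volume $V(t_\cB)+O(\epsilon_\cB)$. These are obtained from $\cC(t_\cB\bv)$ by tightening or relaxing the conditions with $j>d$. Apply \eqref{eq:red} and Lemma~\ref{equi} in each box. The double sum above becomes
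\[
\sum_{\delta N<n\le N}\ \sum_{r\le2R_N}V\bigl(r^{d+1}f^{(d+1)}(n)\bigr)+O_\delta(NR_N/J)+o(NR_N).
\]
Since $V$ is even and vanishes outside $(-2^d,2^d)$, the inner sum is $\kappa_{k,d}R(n)+O(1)$ by \eqref{eq:euler}. Finally, $\int_{x_0}^NR(x)\,dx\asymp NR_N$ by (R1) and (R3). Let $N\to\infty$, then $J\to\infty$, and then $\delta\to0$.
\end{proof}

For Theorem~\ref{dense} we need to count narrow progressions in the primes. Their existence, with much smaller common differences, is due to Tao and Ziegler \cite{TZ}; see also Shao \cite{Shao}. The counting statement below is a routine consequence of the method of Green and Tao, and we include the deduction.

\begin{lemma}\label{narrow}
Let $c,\delta>0$, let $N$ be sufficiently large, and let $N^c\le L\le N$. Every set $A$ of at least $\delta N/\log N$ primes up to $N$ contains $\gg_{c,\delta,k}NL/(\log N)^k$ $k$-APs with common difference in $[1,L]$.
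\end{lemma}
\begin{proof}
Let $W$ be the product of the primes up to a bound which tends to infinity sufficiently slowly with $N$. Put $z=N^{c/(10k2^k)}$ and, for $b$ coprime to $W$,
\[
\nu_b(n)=\frac{\varphi(W)}{W\log z}\Bigl(\sum_{q\mid Wn+b,\ q\le z}\mu(q)\log\frac zq\Bigr)^2.
\]
We use the following two results.
\begin{itemize}
\item[(a)] Fix non-zero, pairwise non-proportional integer linear forms $\ell_1,\dots,\ell_m$. The mean of $\prod_i\nu_1(\ell_i(\mathbf x)+b_i)$ over a box with all sides at least $z^{10m}$ is $1+o(1)$, uniformly in the box and in $b_i\in\ZZ$ \cite[Proposition~9.5]{GT}.
\item[(b)] Let $\nu\ge0$ be a function on $\ZZ/M\ZZ$, where $M\to\infty$. Consider the $k2^{k-1}$ forms $\sum_{i\ne j}(i-j)x_i^{(\omega_i)}$ in $2k$ variables, where $1\le i,j\le k$ and $\omega_i\in\{0,1\}$. Suppose that the product of $\nu$ over each subfamily of these forms has mean $1+o(1)$. If $0\le h\le\nu$ and $h$ has mean $\gg1$, then $\sum_{n,r}\prod_{j=0}^{k-1}h(n+rj)\gg M^2$ \cite[Theorem~2.4]{CFZ}.
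\end{itemize}
By the Chinese remainder theorem, $\nu_b$ is a translate of $\nu_1$. Thus (a) holds uniformly for all $\nu_b$.

Choose a prime $M\in[L/(2W),L/W]$, and regard the restriction of $\nu_b$ to $[0,M)$ as a function on $\ZZ/M\ZZ$. It satisfies the hypothesis of (b), uniformly in $b$. To see this, cut $[0,M)^{2k}$ into $J^{2k}$ equal boxes, with $J$ large and fixed. For each form $\ell$ in (b), the function $\lfloor\ell/M\rfloor$ takes at most two values on every box, and one value on all but $O(J^{2k-1})$ boxes. Hence (a) gives the mean $1+o(1)+O(1/J)$, and $J$ is arbitrary.

Remove the primes up to $z$ from $A$. Cover the rest by $\asymp\varphi(W)N/(WM)$ disjoint blocks $\{Wn+b:0\le n<M\}$ with $b$ coprime to $W$. The functions
\[
h_b(n)=\frac{\varphi(W)}W(\log z)\mathbf1_A(Wn+b)
\]
satisfy $h_b\le\nu_b$. Their means are therefore at most $2$, while the average of their means is $\gg1$. So $h_b$ has mean $\gg1$ for a positive proportion of the blocks. For each such block, restrict $h_b$ to the half of $[0,M)$ on which it has more mass. Progressions modulo $M$ in this half are progressions of integers. By (b), the block contains $\gg M^2/(\log N)^k$ non-trivial $k$-APs in $A$, all with common difference at most $L$.

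In total we obtain $\gg NL/(W^2(\log N)^k)$ progressions, and this holds however slowly $W$ grows. If the lemma failed, the number of progressions would be $\epsilon_NNL/(\log N)^k$ with $\epsilon_N\to0$ along some sequence of examples. Choosing $W$ with $W^2\epsilon_N\to0$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{dense}$]
The upper bound in (i) follows from \eqref{eq:2R}. For (ii), Brun's sieve \cite[Chapter~2]{HR} shows that, for each $r\le N$, there are $\ll(r/\varphi(r))^kN/(\log N)^k$ values $n\le N$ for which all $n+rj$ are prime. Since $\sum_{r\le x}(r/\varphi(r))^k\ll x$, the upper bound again follows from \eqref{eq:2R}.

For the lower bounds we sort $A$ by fractional parts, as in \cite{SY0}. Discard the elements up to $\delta N/4$; at least half of $A$ remains. There is then a subset $A'$ with $\#A'\ge2^{-d-2}\#A$ on which $\{f(n)\}$ lies in one interval of length $2^{-d-1}$. Put $L=\lfloor R(\delta N/4)/2\rfloor$, so that $L\asymp R(N)$. Along a $k$-AP in $A'$ with common difference $r\le L$, each $(d+1)$-st difference of $\lfloor f\rfloor$ has absolute value at most
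\[
\bigl(r/R(\delta N/4)\bigr)^{d+1}+2^d\cdot2^{-d-1}<1.
\]
These differences are integers, so they vanish, and the progression is counted by $T_A(N)$.

Part (ii) now follows from Lemma~\ref{narrow}. In part (i), the set $A'$ has density $\gg1$ in $\gg N/L$ disjoint intervals of length $L$. Each of them contains $\gg L^2$ $k$-APs in $A'$ by the counting form of Szemer\'edi's theorem, which is the case $\nu=1$ of (b) above.
\end{proof}

\section{Further analysis: short intervals and secondary terms}\label{further}

Throughout this section, $d=1$ and $K=k-1$. We first derive the consequences of Theorems~\ref{local} and \ref{secondary}.

\begin{proof}[Proof of Theorem~$\ref{range}$ assuming Theorem~$\ref{local}$]
Theorem~\ref{local} with $M=0$ gives
\begin{equation}\label{eq:wave}
E_r(N)=\int_0^N\frac{d\Phi(rf'(x))}{rf''(x)}+O(kr^2N^{\alpha-1}).
\end{equation}
Since $1/f''$ increases from $0$, the integral is at most $2/(Krf''(N))$ in absolute value. For the last assertion, put $h=r\lfloor K/2\rfloor\ge kr/4$. If $\chi(n,r)=1$, then $\lfloor f(n)\rfloor$, $\lfloor f(n+h)\rfloor$, $\lfloor f(n+2h)\rfloor$ is a $3$-AP. Hence $h\ll_\alpha n^{1-\alpha/2}$ by \eqref{eq:rbound} with $k=3$.
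\end{proof}

\begin{proof}[Proof of Corollary~$\ref{gaps}$ assuming Theorem~$\ref{local}$]
Suppose that $\chi(n,r)=0$ for $M<n\le N$, where $M$ is large and $N-M\le2/(rf''(M))$. Then $f''\sim f''(M)$ on $[M,N]$. Put $\cJ=[rf'(M),rf'(N)]$. Theorem~\ref{local} and a change of variable give $\int_\cJ\tau\ll f''(M)$.

In each period, $\tau$ vanishes on an interval of length $1-2/K$ and grows linearly away from it. Thus $|\cJ|\le1-2/K+O(f''(M)^{1/2})$, that is,
\[
N-M\le(1+o(1))\frac{1-2/K}{rf''(M)}+O\bigl(f''(M)^{-1/2}\bigr).
\]
This is less than $2/(rf''(M))-1$, so longer gaps do not occur either. Both upper bounds follow. The matching lower bound for $k\ge4$ is \cite[Proposition~A.1]{SY}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{sharp}$ assuming Theorems~$\ref{local}$ and $\ref{secondary}$]
We have $(12\alpha-11)/15<2-\alpha$ exactly when $\alpha<41/27$, and $(12\alpha-11)/15<2\alpha-3$ exactly when $\alpha>17/9$. Also, $(\alpha-1)/2$ is the mean of $2-\alpha$ and $2\alpha-3$, so it is less than their maximum unless $\alpha=5/3$. Hence Theorem~\ref{secondary} gives all the upper bounds, and it gives the lower bound when $\alpha>5/3$.

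For a large integer $m$, consider the interval on which $m\le rf'(x)\le m+1/(4K)$. Its length is $\asymp x^{2-\alpha}$, and $\tau(rf')-1/K\ge1/4$ on it. By Theorem~\ref{local}, $E_r$ increases by $\gg x^{2-\alpha}$ across this interval. Thus $\limsup|E_r(N)|/N^{2-\alpha}>0$ for every $\alpha\in(1,2)$.
\end{proof}

The proofs of Theorems~\ref{local} and \ref{secondary} start from an exact identity whose fractional parts telescope. For linear $f$, this is the mechanism behind Hecke's intervals of bounded remainder \cite{Hecke}.

\begin{lemma}\label{identity}
For $m\in\ZZ$, let $u_m$ and $l_m$ be the maximum and the minimum of $f(n+rj)-mj$ over the integers $0\le j\le K$. Then
\[
\chi(n,r)=\sum_{m:\,u_m-l_m<1}\bigl(1-(u_m-l_m)+\psi(u_m)-\psi(l_m)\bigr).
\]
\end{lemma}
\begin{proof}
The integer parts form a progression with common difference $m$ if and only if $\lfloor u_m\rfloor=\lfloor l_m\rfloor$. This is impossible if $u_m-l_m\ge1$. Otherwise its indicator is $1-\lfloor u_m\rfloor+\lfloor l_m\rfloor$.
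\end{proof}

\begin{proof}[Proof of Theorem~$\ref{local}$]
Put $Y=1+rf'(N)-rf'(M)$. At a cost of $O(Kr)$, we consider only $n\le N-Kr$. The quantity $b(n)=(f(n+Kr)-f(n))/K$ is non-decreasing and lies in $[rf'(n),rf'(n+Kr)]$.

For each integer $m$, at most $Kr$ values of $n$ satisfy $rf'(n)<m<rf'(n+Kr)$. So, with $O(KrY)$ exceptional $n$, the sequence $(f(n+rj)-mj)_{j=0}^K$ is monotone for every $m$. For non-exceptional $n$, Lemma~\ref{identity} reads
\[
\chi(n,r)=\tau(b(n))+s(b(n))\bigl(\psi(f(n+Kr))-\psi(f(n))\bigr),
\]
where $s(b)=\sum_{m:\,|b-m|<1/K}\sgn(b-m)$. Both sides are $O(1)$ for all $n$. The range of $n$ splits into $O(Y)$ intervals on which $s(b(n))$ is constant. On each of them the last term telescopes to $O(Kr)$.

Finally, $\tau(b(n))-\int_n^{n+1}\tau(rf'(x))\,dx$ is bounded by the variation of $\tau(rf')$ on $[n,n+Kr]$. The variation on $[M,N]$ is $O(Y)$, so these differences add up to $O(KrY)$.
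\end{proof}

For $\alpha>3/2$ we must find cancellation among the terms left by the telescoping. Fix $k$, $r$ and $a\in\{1,\dots,r\}$. Put $g(x)=(a+rx)^\alpha$ and $\beta=\alpha/(\alpha-1)\in(2,3)$. For large $\sigma$, define $x_\sigma$ by $g'(x_\sigma)=\sigma$, and let $g^*(\sigma)=\sigma x_\sigma-g(x_\sigma)$ be the Legendre transform. Explicitly,
\[
x_\sigma=c_1\sigma^{\beta-1}-\frac ar,\qquad g^*(\sigma)=\frac{c_1}\beta\sigma^\beta-\frac ar\sigma,\qquad c_1=r^{-1}(r\alpha)^{1-\beta}.
\]
For $c\in\{0,\pm1/K\}$ and an interval $\cI\subset(M,2M]$, consider the points
\[
\bigl(g^*(m+c),\ x_{m+c}/K\bigr)\bmod1\qquad(m\in\cI\cap\ZZ).
\]
Let $D(M)$ be the supremum, over $c$, $\cI$ and all boxes in $[0,1)^2$, of the absolute difference between the number of these points in the box and $\#(\cI\cap\ZZ)$ times its area.

\begin{lemma}\label{dual}
Let $M$ run over the powers of $2$. Then $D(M)\ll M^{(11+\beta)/15+\epsilon}$ for every $\alpha\in(3/2,2)$, and $D(M)\ll M^{1/2+\epsilon}$ for almost every such $\alpha$.
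\end{lemma}
\begin{proof}
Let $2\le H\le M^{1/2}$. The Erd\H{o}s--Tur\'an--Koksma inequality \cite[Chapter~2]{KN} gives
\[
D(M)\ll\frac MH+\sum_c\sum_{0<\max\{|h|,|l|\}\le H}\frac{\max_\cI|\sum_{m\in\cI}e(\phi(m))|}{(1+|h|)(1+|l|)},
\]
where $\phi(m)=hg^*(m+c)+lx_{m+c}/K$. Put $F=|h|M^\beta$ if $h\ne0$, and $F=|l|M^{\beta-1}$ if $h=0$. Then $M\le F\le HM^\beta$. Since $\beta\notin\ZZ$, we have $|\phi^{(\nu)}|\asymp FM^{-\nu}$ for $1\le\nu\le4$. With $H=M^{(4-\beta)/15}$, Lemma~\ref{vdC}(ii) for $q=4$ bounds every exponential sum by $O(M/H)$. This proves the first assertion.

For the second, let $\beta$ run over a compact subinterval of $(2,3)$ and take $H=M^{1/2}$. The coefficient $c_1$ is a smooth positive function of $\beta$, so $|\partial_\beta^i\partial_m\phi|\asymp(F/M)(\log M)^i$ for $i=1,2$ and large $M$. Lemma~\ref{metric} gives $\|D(M)\|_{L^2(d\beta)}\ll M^{1/2}(\log M)^4$, and the Borel--Cantelli lemma finishes the proof.
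\end{proof}

\begin{proof}[Proof of Theorem~$\ref{secondary}$]
Since $\Phi$ has a bounded primitive, two integrations by parts give
\begin{equation}\label{eq:wave2}
\int_0^N\Bigl(\tau(rf'(x))-\frac1K\Bigr)dx=\frac{\Phi(rf'(N))}{rf''(N)}+O(1+N^{3-2\alpha}).
\end{equation}
Together with \eqref{eq:wave}, this settles the case $\alpha\le3/2$.

Let $\alpha>3/2$. We treat each residue class $a$ modulo $r$ separately. Put $N'=\lfloor(N-a)/r\rfloor$, $g_m(x)=g(x)-mx$ and $b(x)=(g(x+K)-g(x))/K$. The sets $I_m=\{n\ge0:|b(n)-m|<1/K\}$ are disjoint intervals of integers. Outside their union, both $\chi(a+rn,r)$ and $\tau(b(n))$ vanish.

Let $m$ be large and $n\in I_m$. The convex function $g_m$ is monotone on $[n,n+K]$ unless $n<x_m<n+K$. In the latter case its oscillation there is $O(g''(x_m))=o(1)$. So the oscillation is less than $1$ in both cases, and the sum in Lemma~\ref{identity} consists of the single term $m$. The maximum of $g_m$ is attained at an endpoint. Write
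\[
e_m(n)=\min\{g_m(n),g_m(n+K)\},\qquad l_m(n)=\min_{j=0,\dots,K}g_m(n+j).
\]
These two numbers are equal unless $n<x_m<n+K$. Lemma~\ref{identity} now gives
\[
\sum_{n\in I_m}\bigl(\chi(a+rn,r)-\tau(b(n))\bigr)=\Psi_m-\delta_m,
\]
where $\delta_m=\sum_n(e_m(n)-l_m(n))$ and
\begin{equation}\label{eq:Psi}
\Psi_m=\sum_{n\in I_m}\sgn(b(n)-m)\bigl(\psi(g(n+K))-\psi(g(n))\bigr)+\sum_n\bigl(\psi(e_m(n))-\psi(l_m(n))\bigr).
\end{equation}
The corresponding sum over an initial part of $I_m$ is $O(1)$, by telescoping. Hence, for a large constant $m_0$ and $M_1=g'(N')\asymp N^{\alpha-1}$,
\begin{equation}\label{eq:three}
\sum_{n=0}^{N'}\chi(a+rn,r)=\sum_{n=0}^{N'}\tau(b(n))-\sum_{m_0<m\le M_1}\delta_m+\sum_{m_0<m\le M_1}\Psi_m+O(1).
\end{equation}

We evaluate the three sums in turn. Note that $g''(x_m)$ is a constant multiple of $m^{2-\beta}$ and that $M_1^{3-\beta}\asymp N^{2\alpha-3}$. Also, Taylor's theorem gives
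\begin{equation}\label{eq:mid}
\frac{g(x')-g(x)}{x'-x}=g'\Bigl(\frac{x+x'}2+O(1/x)\Bigr)\qquad(0<x'-x\le K).
\end{equation}
The letter $c$ runs over $\{0,\pm1/K\}$. By Lemma~\ref{dual}, each sequence $(x_{m+c})_m$ is uniformly distributed modulo $1$.

\smallskip\noindent\textbf{Step 1.} Put $u(x)=\tau(b(x))$, and let $\psi_2$ be the periodic primitive of $\psi$ with mean zero. By the Euler--Maclaurin formula,
\[
\sum_{n=0}^{N'}u(n)=\int_0^{N'}u(x)\,dx-\int_0^{N'}\psi_2(x)\,du'(x)+O(1).
\]
The absolutely continuous part of $du'$ contributes $O(\int|b''|)=O(1)$. The jumps of $u'$ occur at the points $z$ with $b(z)=m+c$. Each jump is $b'(z)\sim g''(x_m)$ times a constant depending only on $c$ and $K$. By \eqref{eq:mid}, $z=x_{m+c}-K/2+o(1)$. Uniform distribution and partial summation show that the jumps contribute $o(M_1^{3-\beta})$. Since $b(x)=g'(x+K/2)+O((1+x)^{\alpha-3})$ and $\tau$ is Lipschitz, we obtain
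\[
\sum_{n=0}^{N'}\tau(b(n))=\frac1r\int_0^N\tau(rf'(x))\,dx+o(N^{2\alpha-3}).
\]

\smallskip\noindent\textbf{Step 2.} Expanding $g_m$ about its minimum point $x_m$ gives
\[
\delta_m=g''(x_m)\Bigl(\sum_{n\in\ZZ}\omega(n-x_m)+O(1/x_m)\Bigr),
\]
where $\omega(z)=\frac12(\min\{z^2,(z+K)^2\}-\|z\|^2)$ for $-K\le z\le0$, and $\omega(z)=0$ elsewhere. The function $\omega$ is continuous, and its integral is $(K^3-K)/24=\frac14\binom k3$. Uniform distribution and partial summation give
\[
\sum_{m_0<m\le M_1}\delta_m\sim\frac14\binom k3\int_{m_0}^{M_1}g''(x_\sigma)\,d\sigma\sim\frac14\binom k3\int_0^{N'}g''(x)^2\,dx\sim\frac BrN^{2\alpha-3}.
\]

\smallskip\noindent\textbf{Step 3.} The first sum in \eqref{eq:Psi} telescopes on each of the two intervals on which the sign is a non-zero constant. By \eqref{eq:mid}, the endpoints of these intervals are within $K/2+2$ of the three points $x_{m+c}$. Thus
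\[
\Psi_m=\sum_c\sum_{|j|\le3K}\epsilon_{c,j}(m)\,\psi\bigl(g(\lfloor x_{m+c}\rfloor+j)\bigr)
\]
with bounded integer coefficients. The terms near $x_{m+c}$ in both sums of \eqref{eq:Psi} are determined by comparing $m+c$ with the quotients \eqref{eq:mid} at integers $x$ and $x'$. Unless $\|2x_{m+c}\|\ll1/x_m$, this is the same as comparing $x_{m+c}$ with $(x+x')/2$. Apart from those exceptional $m$, the coefficient $\epsilon_{c,j}(m)$ therefore depends on $m$ only through whether $\{x_{m+c}\}<1/2$.

Let $m$ run over a subinterval of $(M,2M]$, where $M$ is a large power of $2$. Since $x_m\gg M$, there are $O(D(M)+1)$ exceptional $m$. At this cost, we use the non-exceptional rule for the coefficients for all $m$.

Fix $c$ and $j$, and write $x=x_{m+c}$ and $\lambda=M^{2-\beta}$. By Taylor's theorem,
\begin{equation}\label{eq:legendre}
g(\lfloor x\rfloor+j)\equiv-g^*(m+c)+c(\lfloor x\rfloor+j)+\tfrac12g''(x)(j-\{x\})^2+O(\lambda/x)\pmod1.
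\end{equation}
Let $J=\lceil M^\epsilon\rceil$. Divide $(M,2M]$ into $J$ equal intervals, and divide $[0,K)$ into half-open intervals of length $1/(2J)$. Sort the $m$ into $O(J^2)$ classes according to the intervals containing $m$ and $x\bmod K$.

Within one class, $\epsilon_{c,j}(m)$ and $\lfloor x\rfloor\bmod K$ are constant. The right-hand side of \eqref{eq:legendre} is then $-g^*(m+c)+C+O(\lambda/J)$ modulo $1$, where $C$ depends only on the class. Its image under $\psi$ lies between two periodic functions of $g^*(m+c)$ which have variation $O(1)$ and mean $O(\lambda/J)$ on a period. By the definition of $D(M)$ and integration by parts, the class contributes $O(D(M)+M\lambda/J^3)$. Summing over the classes gives
\[
\sum_m\Psi_m\ll J^2(D(M)+1)+M^{3-\beta}/J.
\]
Now sum over the powers of $2$ up to $M_1$ and apply Lemma~\ref{dual}. Since $(\alpha-1)(11+\beta)=12\alpha-11$, we obtain, after renaming $\epsilon$,
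\[
\sum_{m_0<m\le M_1}\Psi_m=O(N^{\theta+\epsilon})+o(N^{2\alpha-3})
\]
for each of the two stated values of $\theta$.

Insert Steps 1--3 into \eqref{eq:three}, sum over $a=1,\dots,r$, and use \eqref{eq:wave2}.
\end{proof}

\section{Future work}\label{future}

Theorem~\ref{sharp} leaves a null set of exponents in $[41/27,17/9]$ undecided.

\begin{question}
Let $d=1$. Is $E_r(N)\ll N^{\max\{2-\alpha,2\alpha-3\}+\epsilon}$ for every $\alpha\in(1,2)$?
\end{question}

Our proof gives this for any $\alpha$ for which $D(M)\ll M^{1/2+\epsilon}$. At $\alpha=5/3$, that bound amounts to square-root cancellation for phases of the form $cm^{5/2}$, which we cannot prove. For $d\ge2$, we have determined the best exponent only in the cases listed in Appendix~\ref{optimality}. For the primes, Theorem~\ref{dense} gives only the order of magnitude.

\begin{question}
Let $f(x)=x^\alpha$, and let $A$ be the set of all primes up to $N$. Does $T_A(N)(\log N)^k/N^{1+\rho}$ converge for every $\alpha\in(d,d+1)$?
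\end{question}

\appendix
\section{Optimality of the error term for $d\ge2$}\label{optimality}

\begin{theorem}\label{higher}
Let $d\ge2$ and $f(x)=x^\alpha$ with $\alpha\in(d,d+1)$, and fix $k$ and $r$.
\begin{itemize}
\item[(i)] We have $E_r(N)\ll N^{\max\{\gamma,\,1-2\gamma,\,1-\eta\}+\epsilon}$.
\item[(ii)] If $2\gamma<\eta$, then $-E_r(N)\asymp N^{1-2\gamma}$ for large $N$.
\item[(iii)] If $k\ge2d+2$, then $\limsup_{N\to\infty}|E_r(N)|/N^\gamma>0$.
\end{itemize}
For almost every $\alpha$, one can replace $\eta$ by $1/2$ in \textup{(i)} and \textup{(ii)}.
\end{theorem}

Thus the exponent in (i) is best possible for all $\alpha$ close to $d+1$, and for almost all $\alpha>d+3/4$. If $k\ge2d+2$, it is also best possible for all $\alpha$ close to $d$, and for almost all $\alpha<d+1/2$.

\begin{lemma}\label{quadratic}
If $d\ge2$, then $V(0)-V(t)\asymp t^2$ as $t\to0$.
\end{lemma}
\begin{proof}
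For the upper bound, write the indicator of $0\le p_\by(j)+tv_j<1$ as its value at $t=0$ plus a remainder, and expand the product over $j$. A remainder occurs only for $j>d$, and it is supported in two slabs of width $O(|t|)$. The forms $\by\mapsto p_\by(j)$ are pairwise independent, so terms with two or more remainders have integral $O(t^2)$.

The term whose only remainder is the $j$-th has integral $\int_{-tv_j}^0(A_j(u)-A_j(1+u))\,du$. Here $A_j$ is the density of the image of Lebesgue measure under $\by\mapsto p_\by(j)$, restricted to the polytope defined by the other conditions at $t=0$. It is Lipschitz, again by pairwise independence, and the substitution $p\mapsto1-p$ gives $A_j(1+u)=A_j(-u)$. So this term is also $O(t^2)$.

For the lower bound, put $S_\pm=\cC(\pm t\bv)$. Both sets have volume $V(t)$, and $(S_++S_-)/2\subset\cC(0)$. The refined Brunn--Minkowski inequality of Figalli, Maggi and Pratelli \cite{FMP}, for two convex sets of equal volume, gives
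\[
V(0)\ge V(t)\biggl(1+c_d\inf_{\bz\in\RR^{d+1}}\Bigl(\frac{\vol(S_+\triangle(S_-+\bz))}{V(t)}\Bigr)^2\biggr)
\]
with $c_d>0$. It suffices to show that the symmetric difference has volume $\gg|t|$, uniformly in $\bz$.

If $|\bz|$ exceeds a small fixed constant, this volume is $\gg1$, because both $S_\pm$ tend to $\cC(0)$ in measure. Let $\bz$ be small, and let $0\le j<k$. Since $d\ge2$, the polynomial $(x-j)^2/k^2$ is of the form $p_\by$. It vanishes at $j$ and takes values in $(0,1)$ at the other integers of $[0,k)$. In a small fixed ball around this $\by$, the sets $S_+$ and $S_-+\bz$ are therefore given by the single conditions $p(j)\ge-tv_j$ and $p(j)\ge p_\bz(j)+tv_j$, respectively. Hence the volume is $\gg\max_j|p_\bz(j)+2tv_j|$. This is $\gg|t|$, since $\bv$ does not lie in the linear space of sequences $(p_\bz(j))_{j=0}^{k-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{higher}$]
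By Lemma~\ref{quadratic}, the integral of $V(0)-V(r^{d+1}f^{(d+1)}(x))$ over $(0,N)$ is $\asymp N^{1-2\gamma}$ if $\gamma<1/2$, and is $O(\log N)$ otherwise. So (i) and (ii) follow from Theorem~\ref{uniform}.

For (iii), we first show that $|y_d|<1/2$ on the closure of $\cC(0)$. There $2^d|y_d|=|\Delta_2^dp_\by(0)|\le2^{d-1}$, with equality only if $p_\by(0),p_\by(2),\dots,p_\by(2d)$ alternate between $0$ and $1$. In that case $p_\by-1/2$ has all its $d$ zeros in $(0,2d)$. Then $|p_\by(2d+1)-1/2|>1/2$, which is impossible for $k\ge2d+2$.

By compactness, there is $c>0$ such that $|y_d|\le1/2-c$ on $\cC(\bw)$ for all small $\bw$. By Lemma~\ref{reduction}, $\chi(n,r)=0$ whenever $n$ is large and $\|\Delta_r^df(n)\|>1/2-c$. The function $\Delta_r^df(x)$ tends to infinity and has derivative $\asymp x^{-\gamma}$. So this condition holds on intervals of length $\asymp x^\gamma$ at arbitrarily large $x$. Across each such interval, $E_r$ decreases by $\asymp x^\gamma$.
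\end{proof}

\begin{thebibliography}{99}

\bibitem{CFZ} D.~Conlon, J.~Fox and Y.~Zhao, \textit{A relative Szemer\'edi theorem}, Geom. Funct. Anal. \textbf{25} (2015), 733--762.

\bibitem{FMP} A.~Figalli, F.~Maggi and A.~Pratelli, \textit{A refined Brunn--Minkowski inequality for convex sets}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{26} (2009), 2511--2519.

\bibitem{FW} N.~Frantzikinakis and M.~Wierdl, \textit{A Hardy field extension of Szemer\'edi's theorem}, Adv. Math. \textbf{222} (2009), 1--43.

\bibitem{Gowers} W.~T.~Gowers, \textit{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

\bibitem{GK} S.~W.~Graham and G.~Kolesnik, \textit{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{GT} B.~Green and T.~Tao, \textit{The primes contain arbitrarily long arithmetic progressions}, Ann. of Math. \textbf{167} (2008), 481--547.

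\bibitem{HR} H.~Halberstam and H.-E.~Richert, \textit{Sieve Methods}, Academic Press, 1974.

\bibitem{Hecke} E.~Hecke, \textit{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 54--76.

\bibitem{KN} L.~Kuipers and H.~Niederreiter, \textit{Uniform Distribution of Sequences}, Wiley, 1974.

\bibitem{SY0} K.~Saito and Y.~Yoshida, \textit{Arithmetic progressions in the graphs of slightly curved sequences}, arXiv:1807.06971.

\bibitem{SY} K.~Saito and Y.~Yoshida, \textit{Distributions of finite sequences represented by polynomials in Piatetski-Shapiro sequences}, arXiv:2006.13930.

\bibitem{Shao} X.~Shao, \textit{Narrower arithmetic progressions in the primes}, arXiv:2611.23488.

\bibitem{SS} X.~Shao and Y.-C.~Sun, \textit{Linear equations in Piatetski-Shapiro primes}, arXiv:2605.18676.

\bibitem{TZ} T.~Tao and T.~Ziegler, \textit{Narrow progressions in the primes}, arXiv:1409.1327.

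\bibitem{Yoshida} Y.~Yoshida, \textit{On the number of representations of integers as differences between Piatetski-Shapiro numbers}, arXiv:2103.14239.

\end{thebibliography}

\end{document}
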